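\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Steiner systems in randomly perturbed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The threshold for a Steiner triple system in the binomial random $3$-graph is $\log n/n$.
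We show that any dense perturbation removes the logarithm: for every $\alpha>0$ there is $C$ such that, if $n\equiv1,3\pmod 6$ and $G$ is an $n$-vertex $3$-graph with minimum codegree at least $\alpha n$, then with high probability $G\cup G^{(3)}(n,C/n)$ contains a Steiner triple system.
This is best possible up to the value of $C$ for every $\alpha<1/2$.
For every $k\ge4$ we obtain $(n,k,2)$-Steiner systems at the optimal probability $Cn^{-(k-2)}$, provided that any two intersecting pairs have a dense common neighbourhood in the deterministic $k$-graph.
These results carry the theory of randomly perturbed hypergraphs from structures that cover every vertex to structures that cover every pair.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-graph is a family of $k$-subsets, called edges, of a vertex set $V$.
In the binomial random $k$-graph $G^{(k)}(n,p)$, each $k$-subset of an $n$-set is an edge with probability $p$, independently of the others.
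An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.
For a $k$-graph $G$ and $e\subseteq V$, let $N_G(e)$ be the family of sets $S\subseteq V\setminus e$ with $e\cup S\in G$.
We write $\delta_d(G)$ for the minimum of $|N_G(e)|$ over all $d$-sets $e$.

\subsection{Thresholds for Steiner systems}
An \emph{$(n,k,2)$-Steiner system} is an $n$-vertex $k$-graph in which each pair of vertices lies in exactly one edge.
For $k=3$ it is called a \emph{Steiner triple system}.
Such a system can exist only if $k-1$ divides $n-1$ and $\binom k2$ divides $\binom n2$, in which case we call $n$ \emph{admissible}.
For $k=3$ this means $n\equiv1,3\pmod6$.
Wilson~\cite{Wilson} proved that Steiner systems exist for all large admissible $n$.

If $p=o(n^{-(k-2)}\log n)$, then w.h.p.\ some pair lies in no edge of $G^{(k)}(n,p)$, and there is no Steiner system.
A matching upper bound for $k=3$ was obtained only after the proof of the fractional Kahn--Kalai conjecture~\cite{FKNP}.
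Following Sah, Sawhney and Simkin~\cite{SSS} and Kang, Kelly, K\"uhn, Methuku and Osthus~\cite{KKKMO}, it was proved by Jain and Pham and, independently, by Keevash.

\begin{theorem}[\cite{JP,Keevash}]\label{thm:JPK}
There is $C>0$ such that if $n\equiv1,3\pmod6$ and $p\ge C\log n/n$, then w.h.p.\ $G^{(3)}(n,p)$ contains a Steiner triple system.
\end{theorem}

For large $k$, Delcourt, Kelly and Postle~\cite{DKP} showed that $p\ge n^{-(k-6)/2}$ suffices.
On the extremal side, Lee~\cite{Lee} proved that every $3$-graph of large admissible order with $\delta_2\ge0.88n$ contains a Steiner triple system.

\subsection{Randomly perturbed $k$-graphs}
The model of Bohman, Frieze and Martin~\cite{BFM} lies between the random and the extremal setting: one adds random edges to an arbitrary dense (hyper)graph.
They found that linear minimum degree lowers the threshold for Hamiltonicity from $\log n/n$ to $1/n$.
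The same saving of a logarithm was later established for graph factors~\cite{BTW}, graphs of bounded degree~\cite{BMPP}, loose Hamilton cycles~\cite{KKS,HZ} and several hypergraph factors~\cite{CHKMM,CHMS}.
Han, Im, Wang and Zhang~\cite{HIWZ} showed that in many of these results a density condition can take the place of the minimum degree condition.
The basic result for hypergraphs concerns perfect matchings.
It is due to Krivelevich, Kwan and Sudakov under a codegree condition, and to Chang, Han, Kohayakawa, Morris and Mota in the following form.

\begin{theorem}[\cite{KKS,CHKMM}]\label{thm:PM}
For $k\ge3$ and $\alpha>0$ there is $C>0$ such that if $k\mid n$, $G$ is an $n$-vertex $k$-graph with $\delta_1(G)\ge\alpha n^{k-1}$ and $p\ge Cn^{-(k-1)}$, then w.h.p.\ $G\cup G^{(k)}(n,p)$ contains a perfect matching.
\end{theorem}

In all of these theorems the target has $O(n)$ edges, and the dense graph is used to take care of vertices that the random edges miss.
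A Steiner system has $\Theta(n^2)$ edges, and for $p=O(n^{-(k-2)})$ the random edges miss a positive proportion of all pairs.
Approximate triangle packings in randomly perturbed graphs were studied in~\cite{CLWY}, but we are not aware of a perturbation theorem for exact designs.

\subsection{Main results}
Our first result is the analogue of Theorem~\ref{thm:PM} for Steiner triple systems.
It shows that every $3$-graph of linear minimum codegree removes the logarithm from Theorem~\ref{thm:JPK}.

\begin{theorem}\label{thm:STS}
For every $\alpha>0$ there is $C>0$ such that the following holds for $n\equiv1,3\pmod6$.
If $G$ is an $n$-vertex $3$-graph with $\delta_2(G)\ge\alpha n$ and $p\ge C/n$, then w.h.p.\ $G\cup G^{(3)}(n,p)$ contains a Steiner triple system.
\end{theorem}

For larger blocks we reach the corresponding probability under a stronger assumption on $G$, which still allows arbitrarily small constant density.

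\begin{theorem}\label{thm:general}
For every $k\ge4$ and $\alpha>0$ there is $C>0$ such that the following holds for admissible $n$.
Let $G$ be an $n$-vertex $k$-graph such that
\[
|N_G(vw)\cap N_G(vw')|\ge\alpha n^{k-2}\qquad\text{for all distinct vertices }v,w,w'.
\]
If $p\ge Cn^{-(k-2)}$, then w.h.p.\ $G\cup G^{(k)}(n,p)$ contains an $(n,k,2)$-Steiner system.
\end{theorem}

\begin{corollary}\label{cor:half}
For every $k\ge4$ and $\gamma>0$ there is $C>0$ such that if $n$ is admissible, $\delta_2(G)\ge(1/2+\gamma)\binom{n-2}{k-2}$ and $p\ge Cn^{-(k-2)}$, then w.h.p.\ $G\cup G^{(k)}(n,p)$ contains an $(n,k,2)$-Steiner system.
\end{corollary}

For $k\ge4$ we do not prove that $\delta_2(G)\ge\alpha n^{k-2}$ suffices for every $\alpha>0$.
Section~\ref{sec:remarks} describes a parity obstruction that rules out our method in that generality.

The bounds on $p$ are optimal up to $C$.
Fix $0<a<1/(k-1)$, let $A$ be a set of $\lfloor an\rfloor$ vertices, and let $G$ consist of all $k$-sets meeting $A$.
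An edge with $j\ge1$ vertices in $A$ covers $j(k-j)$ pairs between $A$ and $V\setminus A$, and at most $(k-2)/2$ times as many pairs inside $V\setminus A$.
So the edges of $G$ in a Steiner system cover at most $(k-2)|A|(n-|A|)/2$ pairs inside $V\setminus A$, which leaves $\Omega(n^2)$ of these pairs to the random edges.
Hence $p=\Omega(n^{-(k-2)})$ is necessary.
All the neighbourhoods and common neighbourhoods above have size at least $(1-(1-a)^{k-2}-o(1))\binom{n-2}{k-2}$.
Thus Theorem~\ref{thm:STS} is tight for all $\alpha<1/2$, Theorem~\ref{thm:general} for all small $\alpha$, and Corollary~\ref{cor:half} for all $\gamma<1/18$.

The proofs use refined absorption, introduced by Delcourt and Postle~\cite{DP}.
Their theorem gives an absorber in the complete graph, whose cliques need not be edges of our $k$-graph.
As in~\cite{DKP}, we replace each of these cliques by a small gadget called a booster; related gadgets appear in~\cite{KSSS}.
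The new task is to find boosters in $G\cup G^{(k)}(n,p)$.
The random $k$-graph is too sparse to contain them, and $G$ may have divisibility obstructions that exclude them.
We build a booster by reflecting a part found greedily in $G$, so that the remaining edges form a configuration sparse enough to occur in $G^{(k)}(n,p)$.
We then embed $\Theta(n^2)$ such boosters edge-disjointly, using only $O(n^2)$ random edges.
The proofs do not rely on Theorem~\ref{thm:JPK} or on the Kahn--Kalai theorem.

\section{Notation and Preliminaries}

\subsection{Basic notation}
Throughout, $k\ge3$ is fixed, $b=\binom k2$, and $V$ is a set of $n$ vertices.
We identify graphs with their edge sets.
A \emph{packing} is a family $\cP$ of $k$-sets any two of which share at most one vertex, and $E(\cP)$ is the graph of the pairs it covers.
A graph is \emph{divisible} if $k-1$ divides all its degrees and $b$ divides its number of edges.
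In particular, $E(\cP)$ is divisible for every packing $\cP$.

We call a $k$-graph $G$ \emph{$\alpha$-rich} if it satisfies the hypothesis of Theorem~\ref{thm:STS} (for $k=3$) or of Theorem~\ref{thm:general} (for $k\ge4$).
In both cases $\delta_2(G)\ge\alpha n^{k-2}$.
The notation $x\ll y$ means that $x>0$ is chosen sufficiently small in terms of $y$, and longer hierarchies are read from right to left.
Implicit constants do not depend on $n$.

\subsection{Concentration inequalities}
The first lemma is the Kim--Vu inequality~\cite{KV}, applied with parameter $\lambda=\log^2n$.
For a set $I$ of variables, $\partial_IZ$ denotes the partial derivative of $Z$ with respect to all variables in $I$.

\begin{lemma}[\cite{KV}]\label{lem:KV}
Let $Z$ be a multilinear polynomial of bounded degree, with non-negative coefficients, in $n^{O(1)}$ independent $0/1$ variables.
Suppose that $\EE Z=O(M)$ and that $\EE\,\partial_IZ=O(M/n)$ for all non-empty $I$.
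Then $|Z-\EE Z|\le Mn^{-1/3}$ with probability $1-n^{-\omega(1)}$.
\end{lemma}

We also use the following bounded differences inequality; see, for example,~\cite{Warnke}.

\begin{lemma}\label{lem:BD}
Let $Z$ be a function of independent $0/1$ variables with means $p_i$.
Suppose that changing the $i$-th variable changes $Z$ by at most $c_i$.
Then for all $t>0$,
\[
\mathbb P(|Z-\EE Z|\ge t)\le2\exp\Big(-\frac{t^2}{2\sum_ip_ic_i^2+2t\max_ic_i}\Big).
\]
\end{lemma}

\subsection{Combinatorial tools}
The next lemma is supersaturation for complete partite hypergraphs~\cite{ES}.
It follows by applying H\"older's inequality once in each coordinate.

\begin{lemma}\label{lem:super}
Let $1/n\ll\beta\ll\gamma,1/d$ and let $\mathcal T\subseteq V^d$ satisfy $|\mathcal T|\ge\gamma n^d$.
There are at least $\beta n^{d^2}$ ways to choose distinct vertices $z_{j,l}$, $j,l\in\mathbb Z_d$, such that $(z_{0,l_0},\dots,z_{d-1,l_{d-1}})\in\mathcal T$ for all $l_0,\dots,l_{d-1}$.
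\end{lemma}

\begin{lemma}[Haxell~\cite{Haxell}]\label{lem:Haxell}
Suppose that the vertices of a graph of maximum degree at most $D$ are partitioned into non-empty classes of size at least $2D$.
Then there is an independent set with one vertex in each class.
\end{lemma}

Finally, we need the graph case of the refined efficient omni-absorber theorem.

\begin{theorem}[Delcourt and Postle~\cite{DP}]\label{thm:DP}
For every $k\ge3$ there is $C_0\ge1$ such that the following holds.
Let $X\subseteq K_n$ satisfy $\Delta(X)\le n/C_0$.
Then there are a graph $A\subseteq K_n\setminus X$ and a family $\cF$ of $k$-cliques of $X\cup A$ such that
\begin{enumerate}[$(i)$]
\item $\Delta(A)\le C_0\max\{\Delta(X),\sqrt n\log n\}$;
\item each edge of $X\cup A$ lies in at most $C_0$ members of $\cF$;
\item for every divisible $L\subseteq X$ there is a packing $\cQ\subseteq\cF$ with $E(\cQ)=L\cup A$.
\end{enumerate}
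\end{theorem}

\section{Steiner systems in randomly perturbed $k$-graphs}

\subsection{Outline of Theorems~\ref{thm:STS} and~\ref{thm:general}}
We set aside a sparse graph $X$ together with its absorber from Theorem~\ref{thm:DP}.
Most other pairs are covered by random edges.
The remaining pairs outside $X$ are covered by edges of $G$ that borrow pairs from $X$, and the rest of $X$ is absorbed.
For the last step, each clique of $\cF$ has to be simulated by edges that are really present.

\begin{definition}
A \emph{signed packing} is a pair $\cB=(\cB^+,\cB^-)$ of packings.
It is a \emph{booster} for a $k$-set $Q$ if $E(\cB^+)$ is the disjoint union of $E(\cB^-)$ and $\binom Q2$.
We call $E(\cB^-)$ the \emph{graph} of the booster.
\end{definition}

Switching from $\cB^-$ to $\cB^+$ has the same effect as adding $Q$ to a packing.
The following lemma is the main step of the proof.

\begin{lemma}\label{lem:boost}
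Let $1/n\ll\rho\ll\alpha,\eta,1/k$ and $1/C\ll1/k$, and let $p\ge Cn^{2-k}$.
Let $G$ be an $\alpha$-rich $k$-graph on $V$ and let $J$ be a graph on $V$ with $\Delta(J)\le\rho n$.
Let $\cF$ be a family of $k$-cliques of $J$ such that each vertex lies in at most $\rho n$ of them.
Then w.h.p.\ there are boosters $\cB_Q$ for all $Q\in\cF$ such that
\begin{enumerate}[$(i)$]
\item all members of $\cB_Q^+$ and $\cB_Q^-$ are edges of $G\cup G^{(k)}(n,p)$;
\item the graphs of the boosters are edge-disjoint from each other and from $J$;
\item the union of these graphs has maximum degree at most $\eta n$.
\end{enumerate}
\end{lemma}

The second lemma is a version of the R\"odl nibble~\cite{Rodl} which uses only $O(n^2)$ random edges and controls the uncovered degree at every vertex.

\begin{lemma}\label{lem:nibble}
Let $1/n\ll1/C\ll\eps,\eta\ll1/k$ and $p\ge Cn^{2-k}$.
Let $H$ be a graph on $V$ with $\delta(H)\ge(1-3\eta)n$.
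Then w.h.p.\ $G^{(k)}(n,p)$ contains a packing $\cP$ with $E(\cP)\subseteq H$ and $\Delta(H\setminus E(\cP))\le\eps n$.
\end{lemma}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:STS} and~\ref{thm:general}]
Let $G$ be $\alpha$-rich, let $n$ be admissible, and choose
\[
1/n\ll1/C\ll\eps\ll\xi\ll\rho\ll\alpha,\eta,\qquad\text{where }\eta\ll1/k.
\]
We may assume that $G^{(k)}(n,p)$ contains two independent copies $G_1,G_2$ of $G^{(k)}(n,p/2)$.

Let $X$ contain each pair independently with probability $\xi$.
For a pair $e$, call a set $e\cup S\in G$ an \emph{$X$-extension} of $e$ if all its pairs other than $e$ lie in $X$.
The expected number of $X$-extensions of $e$ is at least $\alpha\xi^{b-1}n^{k-2}$, and any pair other than $e$ lies in at most $n^{k-3}$ of the sets $e\cup S$.
By Lemma~\ref{lem:KV} and Chernoff's bound, we can fix $X$ such that $\Delta(X)\le2\xi n$ and every pair has at least $\alpha\xi^{b-1}n^{k-2}/2$ $X$-extensions.

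Let $A$ and $\cF$ be given by Theorem~\ref{thm:DP}, and put $J=X\cup A$.
As $\xi\ll\rho$, we have $\Delta(J)\le\rho n$, and each vertex lies in at most $C_0\Delta(J)\le\rho n$ members of $\cF$.
Lemma~\ref{lem:boost} w.h.p.\ gives boosters $\cB_Q$ in $G\cup G_1$.
Let $B$ be the union of their graphs.
The graph $H=K_n\setminus(J\cup B)$ is independent of $G_2$ and has minimum degree at least $(1-3\eta)n$.
By Lemma~\ref{lem:nibble}, w.h.p.\ $G_2$ contains a packing $\cP_1$ with $E(\cP_1)\subseteq H$ such that $Y=H\setminus E(\cP_1)$ satisfies $\Delta(Y)\le\eps n$.

We now choose an $X$-extension of each $e\in Y$.
Extensions of different edges of $Y$ can only share pairs of $X$.
A given pair of $X$ lies in at most $2\eps n\cdot n^{k-3}+\eps n^2\cdot n^{k-4}=3\eps n^{k-2}$ extensions of edges of $Y$, according to whether or not it meets the extended edge.
So each extension shares a pair with at most $3b\eps n^{k-2}$ extensions of other edges of $Y$.
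Since $\eps\ll\xi$, Lemma~\ref{lem:Haxell} gives a packing $\cP_2\subseteq G$ with $Y\subseteq E(\cP_2)\subseteq Y\cup X$.

Let $L=X\setminus E(\cP_2)$.
Then $K_n$ is the edge-disjoint union of $E(\cP_1)$, $E(\cP_2)$, $B$, $A$ and $L$.
The first three graphs are divisible, and so is $A$, by Theorem~\ref{thm:DP}$(iii)$ applied to the empty graph.
Hence $L$ is divisible, and there is a packing $\cQ\subseteq\cF$ with $E(\cQ)=L\cup A$.
It follows that
\[
\cP_1\cup\cP_2\cup\bigcup_{Q\in\cQ}\cB_Q^+\cup\bigcup_{Q\in\cF\setminus\cQ}\cB_Q^-
\]
covers each pair exactly once.
All its members lie in $G\cup G_1\cup G_2$.
\end{proof}

Corollary~\ref{cor:half} follows from Theorem~\ref{thm:general}, because under its hypothesis any two neighbourhoods $N_G(vw)$ and $N_G(vw')$ share at least $(2\gamma-o(1))\binom n{k-2}$ sets.

\section{Boosters in randomly perturbed $k$-graphs}

In this section we prove Lemma~\ref{lem:boost}.
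We first construct one abstract booster for a set $Q_0=\{a_1,\dots,a_k\}$ of \emph{roots}.
Its members are labelled \emph{dense} or \emph{sparse}.
The dense members will be mapped into $G$ and the sparse ones into the random $k$-graph.
An injective map into $V$ is called \emph{$G$-valid} if it sends every dense member to an edge of $G$.
Throughout the section, $G$ is $\alpha$-rich and $n$ is large.

\subsection{Collars}

\begin{definition}
A \emph{collar} is a signed packing $\cC$ on a vertex set $Q_0\cup W$, with $W\cap Q_0=\emptyset$, such that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item each pair inside $Q_0$ is covered by $\cC^+$ and not by $\cC^-$;
\item each pair between $Q_0$ and $W$ is covered by both of $\cC^+,\cC^-$ or by neither;
\item no pair inside $W$ is covered by both.
\end{enumerate}
\end{definition}

We fix one collar for each $k$.

\medskip\noindent\textbf{The collar for $k=3$.}
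Let $W=\{x_i,s_i,t_i:i\in[3]\}$, with indices taken modulo $3$, and put
\[
\cC^+=\{a_ia_{i+1}x_i,\ a_is_it_i:i\in[3]\},\qquad
\cC^-=\{a_ix_{i-1}s_i,\ a_ix_it_i:i\in[3]\}.
\]
The triples $T_i=a_is_it_i$ are sparse, and the other nine are dense.
The root $a_i$ is joined to $x_{i-1},x_i,s_i,t_i$ by pairs that are covered once with each sign.
The pairs covered inside $W$ are the edges of the cycle $s_1t_1x_1s_2t_2x_2s_3t_3x_3$, and each is covered only once.
So $\cC$ is a collar.

\medskip\noindent\textbf{The collar for $k\ge4$.}
Here all members are dense.
For each pair $a_ia_j$ take a set $S_{ij}$ of $k-2$ new vertices, and put $\{a_i,a_j\}\cup S_{ij}$ into $\cC^+$.
For each $i$ take disjoint sets $D_{i,1},\dots,D_{i,k-2}$, each of $k-1$ new vertices, and put each $\{a_i\}\cup D_{i,l}$ into $\cC^-$.
The sets $\bigcup_{j\ne i}S_{ij}$ and $\bigcup_lD_{i,l}$ have the same size, so we can fix a bijection $w\mapsto w'$ from the first to the second.

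For each $i$ and each such pair $(w,w')$, take an array with cells indexed by $\mathbb Z_{k-1}^2$ and a new vertex in every cell except $(0,0)$.
The cell $(0,0)$ is read as $w$ in its row and as $w'$ in its column.
Add $a_i$ to each row and each column.
Put the rows into $\cC^-$ and the columns into $\cC^+$.

Members of the same sign share at most one vertex, and (C1) is clear.
Each pair $a_iw$ is covered by the member containing $w$ and two roots, and by a row.
Each pair $a_iw'$ is covered by some $\{a_i\}\cup D_{i,l}$ and by a column.
Each pair joining $a_i$ to a new vertex of one of its arrays is covered by a row and a column.
This gives (C2).
Any two members share at most one vertex of $W$, which gives (C3).

\begin{lemma}\label{lem:collar}
There is $\beta=\beta(\alpha,k)>0$ such that every injection $Q_0\to V$ has at least $\beta n^{|W|}$ $G$-valid extensions to the collar $\cC$.
\end{lemma}

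\begin{proof}
For $k=3$, choose the images of $x_1,x_2,x_3$ and then those of the $s_i$ and $t_i$.
Each vertex has to complete one given pair to an edge of $G$, so it has at least $\alpha n-12$ choices.

Let $k\ge4$ and $\gamma=\alpha^2/8$, and fix a vertex $v$.
Call a $(k-2)$-set $S$ \emph{popular} if $S\in N_G(vu)$ for at least $\gamma n$ vertices $u$.
There are at most $\gamma n^{k-1}$ pairs $(w,S)$ such that $S\in N_G(vw)$ and $S$ is not popular.
Call $w$ \emph{$v$-good} if $N_G(vw)$ contains at most $\alpha n^{k-2}/2$ sets that are not popular.
Then all but at most $\alpha n/4$ vertices other than $v$ are $v$-good.

Let $w$ be $v$-good and let $w'\ne v,w$.
Then $N_G(vw)\cap N_G(vw')$ contains at least $\alpha n^{k-2}/2$ popular sets.
So there are at least $\alpha\gamma n^{k-1}/2$ tuples $(u,u_1,\dots,u_{k-2})$ with
\[
\{u_1,\dots,u_{k-2}\}\in N_G(vu)\cap N_G(vw)\cap N_G(vw').
\]
Apply Lemma~\ref{lem:super} to these tuples with $d=k-1$, and place $z_{i+j,i}$ in the cell $(i,j)$.
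Each row and each column receives exactly one vertex for each coordinate of the tuples.
The cell $(0,0)$ receives $z_{0,0}$, which belongs to the coordinate of $u$ and may therefore be replaced by $w$ or $w'$.
This gives $\Omega(n^{(k-1)^2-1})$ ways to fill an array for $(w,w')$ so that all rows and columns form edges of $G$ with $v$.

Now fix the images of the roots.
For each $S_{ij}$ there are at least $\alpha n^{k-2}/2$ choices that complete the images of $a_i,a_j$ to an edge of $G$ and consist of vertices good for both images.
For each $D_{i,l}$ there are at least $\alpha n^{k-1}/k$ choices.
Then fill the arrays one at a time.
At each step only an $O(1/n)$ proportion of the choices meet vertices used earlier.
All constants depend only on $\alpha$ and $k$, and the lemma follows.
\end{proof}

\subsection{The template}
Let $Q_0'=\{a_1',\dots,a_k'\}$ be a set of new vertices, and let $\widetilde\cC$ be the copy of $\cC$ on $Q_0'\cup W$ obtained by replacing each $a_i$ with $a_i'$.
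Define the \emph{double} $\cD$ by
\[
\cD^+=\cC^+\cup\widetilde\cC^-\cup\{Q_0'\},\qquad\cD^-=\cC^-\cup\widetilde\cC^+.
\]
By (C1) and (C3), both families are packings.
The pairs inside $Q_0$ are covered only by $\cD^+$.
Every other pair is covered by both families or by neither.
For pairs inside $W$ this holds by symmetry, for pairs inside $Q_0'$ by (C1), and for the others by (C2).
So $\cD$ is a booster for $Q_0$.
The members of $\widetilde\cC$ inherit their labels from $\cC$, and $Q_0'$ is sparse.

We will see that most injections $Q_0\to V$ have many $G$-valid extensions to $\cD$.
To handle all injections we use the construction twice.
Let $\mathcal K$ consist of $Q_0'$ and the members of $\widetilde\cC$; note that no $K\in\mathcal K$ contains a root.
For each $K\in\mathcal K$, take a copy $\cD_K$ of $\cD$ whose roots are the vertices of $K$ and whose other vertices are new.
Remove $K$ from $\cD$, add $\cD_K^+$ to the side that contained $K$, and add $\cD_K^-$ to the other side.
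The pairs of $K$ are still covered with the same sign.
All other pairs covered by $\cD_K$ contain a new vertex and are covered once with each sign.
So the result is again a booster for $Q_0$.

We denote it by $\cB$ and call it the \emph{template}.
Its members belong to $\cC$ or to one of the $\cD_K$, and they keep their labels.
Let $f$ be its number of non-root vertices, and let $Z_K$ be the copy of $Q_0'$ in $\cD_K$.

\begin{lemma}\label{lem:template}
There is $\beta'=\beta'(\alpha,k)>0$ such that every injection $Q_0\to V$ has at least $\beta'n^f$ $G$-valid extensions to $\cB$.
\end{lemma}

\begin{proof}
For an injection $x\colon Q_0\to V$, let $\Psi(x)$ be the set of maps $\psi\colon W\to V$ that extend $x$ to a $G$-valid map of $\cC$.
By Lemma~\ref{lem:collar}, $|\Psi(x)|\ge\beta n^{|W|}$.
Put $\gamma=\beta^2/(8|\mathcal K|)$.
Call $\psi$ \emph{poor} if it lies in $\Psi(x')$ for fewer than $\gamma n^k$ injections $x'$.
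Call $x$ \emph{typical} if $\Psi(x)$ contains at most $\beta n^{|W|}/2$ poor maps.
There are at most $\gamma n^{|W|+k}$ pairs $(x,\psi)$ with $\psi\in\Psi(x)$ poor, so at most $2\gamma n^k/\beta$ injections are not typical.

If $x$ is typical, there are at least $\beta\gamma n^{|W|+k}/2$ pairs $(\psi,x')$ with $\psi\in\Psi(x)\cap\Psi(x')$.
When $x$ and $x'$ have disjoint images, such a pair gives a $G$-valid map of $\cD$, with $x'$ describing the image of $Q_0'$.
Hence a typical $x$ has at least $\beta\gamma n^{|W|+k}/4$ $G$-valid extensions to $\cD$.

Now let $x$ be arbitrary.
Choose $\psi\in\Psi(x)$, and map $Q_0'$ injectively to unused vertices.
This can be done in at least $\beta n^{|W|+k}/2$ ways.
In at most $|\mathcal K|(2\gamma/\beta)n^{|W|+k}=\beta n^{|W|+k}/4$ of them, some $K\in\mathcal K$ receives an injection that is not typical.
In each of the other cases we extend to the copies $\cD_K$ one after another.
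Each has at least $\beta\gamma n^{|W|+k}/8$ $G$-valid extensions that avoid the vertices used earlier.
\end{proof}

We next describe the sparse members of $\cB$.
For $k\ge4$ they are just the sets $Z_K$.
For $k=3$ they are the sets $Z_K$, the triples $T_1,T_2,T_3$ of $\cC$, and three pairs of triples $wst,w'st$ in each $\cD_K$, where $w\in K$ and $w'\in Z_K$.
We call such a $4$-set $\{w,w',s,t\}$ a \emph{bridge}, with \emph{ends} $w,w'$ and \emph{inner vertices} $s,t$.
The sets $Z_K$, the triples $T_i$ and the bridges are the \emph{units} of $\cB$.
Each unit contains at most one root.

Partition the vertices of $\cB$ that are not inner vertices into \emph{parts}.
The \emph{root part} consists of $Q_0$ and the vertices of the triples $T_i$.
Each $Z_K$ is a part, and every remaining vertex is a \emph{singleton} part.
The two ends of a bridge lie in different parts.
Let $r$ be the number of triples $T_i$, so that $r=3$ for $k=3$ and $r=0$ otherwise.
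Let $y$ be the number of singletons, and put
\begin{equation}\label{eq:h}
h=f-\sum_{U\text{ unit}}(|U|-2)=r+2|\mathcal K|+y.
\end{equation}

\begin{lemma}\label{lem:structure}
The template has the following properties.
\begin{enumerate}[$(i)$]
\item Every non-empty set $\cJ$ of units covers at least $1+\sum_{U\in\cJ}(|U|-2)$ non-root vertices.
\item Every edge of $E(\cB^-)$ joins two different parts, lies inside a unit, or joins an inner vertex of a bridge to a singleton that is not an end of any bridge.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Assign to $T_i$ its two non-root vertices, to $Z_K$ its $k$ vertices, and to a bridge its two inner vertices.
These sets are disjoint, and their sizes exceed $|U|-2$ by $1$, $2$ and $0$, respectively.
This proves the claim unless $\cJ$ consists of bridges only.
In that case the ends of the bridges are further non-root vertices.

$(ii)$ Pairs of roots are not in $E(\cB^-)$, and each $Z_K$ is a unit.
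This settles the case $k\ge4$.
Let $k=3$.
The only edges inside the root part are the edges of the triples $T_i$, since the copies $\cD_K$ cover no new pair of old vertices.
An inner vertex is a copy of $s_i$ or $t_i$ in some $\cD_K$.
Its only neighbour outside its bridge is the copy of $x_{i-1}$ or $x_i$ in $\cD_K$, which is a singleton lying in no bridge.
\end{proof}

\subsection{Embedding the boosters}
We have to place $\Theta(n^2)$ templates with only $O(n^2)$ random edges, so the estimates must be correct up to constant factors.
To achieve this, we thin the random structure until any two vertices determine at most one copy of each unit.
The upper bounds then become deterministic.

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
Let $m$ be the number of units, and let $\ell$ be an upper bound for the numbers of vertices and edges of $E(\cB^-)$.
Both depend only on $k$.
With $\beta'$ from Lemma~\ref{lem:template}, choose $\rho\ll c\ll\beta',\eta,1/k$.
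Put $N=c^mn^h$.

For each unit $U$, let $R_U$ contain each injection $U\to V$ with probability $cn^{2-|U|}$, all choices being independent.
Let $R_U^*$ be the set of those members of $R_U$ whose image shares at most one vertex with the image of every other member of $R_U$.
Thus a member of $R_U^*$ is determined by its values on any two vertices of $U$, and at most $n$ members take a given value on one vertex.

\begin{claim}\label{cl:coupling}
The families $R_U$ can be coupled with $G^{(k)}(n,p)$ so that every member of $R_U^*$ maps the sparse members contained in $U$ to edges of $G^{(k)}(n,p)$.
\end{claim}

\begin{proof}
If $|U|=k$, the images of the members of $R_U$ form a binomial random $k$-graph with edge probability at most $k!\,n^{2-k}$.

Let $k=3$ and let $U=\{w,w',s,t\}$ be a bridge.
For each ordered pair $(u,u')$ of distinct vertices, consider the members of $R_U$ that map $(s,t)$ to $(u,u')$.
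If there is exactly one, let $\zeta_{u,u'}$ be its value on $(w,w')$; otherwise leave $\zeta_{u,u'}$ undefined.
These variables are independent, and each value has probability at most $c/n^2$.

Take two independent random subsets of $V\setminus\{u,u'\}$, each containing every vertex with probability $1/n$.
If both are non-empty, pick a uniformly random element from each.
Every outcome is picked with probability at least $1/(4n^2)\ge c/n^2$.
So we can couple $\zeta_{u,u'}$ to equal the picked pair whenever it is defined.
Do this independently for all $(u,u')$.
The triples $\{u,u',z\}$, with $z$ in one of the two subsets for $(u,u')$, form a binomial random $3$-graph with edge probability at most $12/n$.
It contains the triples required by $R_U^*$.

The union of these $m$ independent random $k$-graphs can be coupled inside $G^{(k)}(n,p)$, since $1/C\ll1/k$.
\end{proof}

Fix a bijection $Q_0\to Q$ for each $Q\in\cF$.
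A \emph{candidate} for $Q$ is a $G$-valid extension $\phi$ of this bijection to $\cB$ which maps no edge of $E(\cB^-)$ into $J$ and satisfies $\phi|_U\in R_U^*$ for every unit $U$.
By Claim~\ref{cl:coupling}, the image of a candidate is a booster for $Q$ in $G\cup G^{(k)}(n,p)$.

\begin{claim}\label{cl:lower}
W.h.p.\ every $Q\in\cF$ has at least $\beta'N/4$ candidates.
\end{claim}

\begin{proof}
Fix $Q$.
Every edge of $E(\cB^-)$ has a non-root end, so at most $\ell\rho n^f$ extensions map such an edge into $J$.
By Lemma~\ref{lem:template}, at least $\beta'n^f/2$ extensions are $G$-valid and avoid $J$ in this sense.
Let $Y_1$ count those among them with $\phi|_U\in R_U$ for all $U$.
By~\eqref{eq:h}, $\beta'N/2\le\EE Y_1\le N$.

Consider a derivative of $Y_1$ that fixes the images of a non-empty set $\cJ$ of units.
Compared with $N$, we lose a factor $n$ for each non-root vertex covered by $\cJ$, and gain a factor $c^{-1}n^{|U|-2}$ for each $U\in\cJ$.
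By Lemma~\ref{lem:structure}$(i)$, the derivative has expectation $O(N/n)$.

Let $Y_2$ count the triples $(\phi,U,\tau)$ of the following kind.
The map $\phi$ is an injective extension with $\phi|_{U'}\in R_{U'}$ for all units $U'$, the set $U$ is a unit, and $\tau\in R_U\setminus\{\phi|_U\}$ shares at least two image vertices with $\phi|_U$.
Given $\phi$ and $U$, there are at most $|U|^4n^{|U|-2}$ possible maps $\tau$.
Hence $\EE Y_2\le m(k+1)^4cN\le\beta'N/8$.

For a derivative of $Y_2$, there are $O(1)$ ways to decide which fixed variables play the role of some $\phi|_{U'}$ and which, if any, plays the role of $\tau$.
If some $\phi|_{U'}$ is fixed, the contribution is $O(N/n)$ as above, because $\tau$ contributes a factor $O(1)$ whether or not it is fixed.
If only $\tau$ is fixed, then two vertices of $U$ are mapped into the image of $\tau$.
At least one of them is not a root, so the contribution is again $O(N/n)$.

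By Lemma~\ref{lem:KV}, with probability $1-n^{-\omega(1)}$ the number of candidates for $Q$ is at least $Y_1-Y_2\ge\beta'N/4$.
A union bound over $\cF$ completes the proof.
\end{proof}

\begin{claim}\label{cl:upper}
Each pair of vertices lies in the graphs of at most $2\ell\rho n^h$ candidates, counted over all $Q\in\cF$.
\end{claim}

\begin{proof}
The images of the parts determine a candidate, since the image of a bridge is determined by the images of its ends.
We bound the number of choices for each part.
\begin{itemize}
\item The root part has at most $|\cF|n^r\le\rho n^{r+2}$ choices.
If the image of one of its vertices is prescribed, it has at most $\rho n^{r+1}$ choices.
Indeed, a prescribed root leaves at most $\rho n$ members of $\cF$, while a prescribed non-root vertex of $T_i$ determines the image of $T_i$ once $Q$ is chosen.
If two vertices of the same $T_i$ are prescribed, then all of $T_i$ is determined, including its root, and there are at most $\rho n^r$ choices.
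\item Each $Z_K$ has at most $n^2$, $n$ or $1$ choices when zero, one or two of its vertices are prescribed.
\item Each singleton has at most $n$ choices, and one choice if it is prescribed.
\end{itemize}
With nothing prescribed, the product of these bounds is $\rho n^{h+2}$ by~\eqref{eq:h}.

Now prescribe the images of both ends of an edge $g\in E(\cB^-)$, and use Lemma~\ref{lem:structure}$(ii)$.
If $g$ joins two parts or lies in some $T_i$ or $Z_K$, the product drops by a factor $n^2$.
If $g$ lies in a bridge, then the bridge is determined.
Its ends are prescribed vertices in two different parts, so the product again drops by $n^2$.
In the remaining case $g$ joins an inner vertex of a bridge to a singleton that is not an end.
There are at most $n$ choices for the bridge, and after this choice three different parts contain a prescribed vertex.
In all cases there are at most $\rho n^h$ candidates.
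Summing over $g$ and its two orientations proves the claim.
\end{proof}

Assume that the conclusion of Claim~\ref{cl:lower} holds.
We choose the boosters with Lemma~\ref{lem:Haxell}, using labels to control the degrees, as is done with slots in~\cite{DP}.
Let $\sigma=\lfloor\eta n/\ell\rfloor$.
Form an auxiliary graph with one class for each $Q\in\cF$, consisting of the pairs $(\phi,j)$ where $\phi$ is a candidate for $Q$ and $j\in[\sigma]$.
Join $(\phi,j)$ and $(\phi',j')$ from different classes if the graphs of $\phi$ and $\phi'$ share an edge, or if $j=j'$ and these graphs share a vertex.

By Claim~\ref{cl:upper}, each vertex of $V$ lies in the graphs of at most $2\ell\rho n^{h+1}$ candidates.
So the auxiliary graph has maximum degree at most
\[
\ell\cdot2\ell\rho n^h\cdot\sigma+\ell\cdot2\ell\rho n^{h+1}\le4\ell^2\rho n^{h+1}.
\]
Each class has size at least $\beta'c^mn^h\sigma/4$, which is more than twice this bound because $\rho\ll c$.
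An independent transversal gives boosters satisfying $(i)$ and $(ii)$.
Each vertex lies in at most $\sigma$ of their graphs, so their union has maximum degree at most $\ell\sigma\le\eta n$.
\end{proof}

\section{Almost perfect packings in the random $k$-graph}

We first find a fractional decomposition with small weights, using the edge gadgets of Barber, K\"uhn, Lo, Montgomery and Osthus~\cite{BKLMO}.

\begin{lemma}\label{lem:frac}
Let $1/n\ll\eta\ll1/k$ and $D=\binom{n-2}{k-2}$, and let $H$ be a graph on $V$ with $\delta(H)\ge(1-3\eta)n$.
There are weights $\omega(Q)\in[0,2/D]$ on the $k$-cliques of $H$ such that $\sum_{Q\supseteq e}\omega(Q)=1$ for all $e\in H$.
\end{lemma}

\begin{proof}
The inclusion matrix between the pairs and the $k$-subsets of a $(k+2)$-set is the adjacency matrix of the Kneser graph $K(k+2,2)$.
Its eigenvalues are $b$, $1-k$ and $1$, so it is invertible.
Hence for each $(k+2)$-clique $P$ of $H$ and each pair $e\subseteq P$ there is a function $\psi_{P,e}$, supported on the $k$-subsets of $P$ and bounded in terms of $k$, which gives total weight $1$ to $e$ and $0$ to every other pair.

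Let $d(e)$ be the number of $k$-cliques of $H$ containing $e$, and let $\mathcal N_e$ be the set of $(k+2)$-cliques containing $e$.
Then $1-d(e)/D=O_k(\eta)$ and $|\mathcal N_e|\ge\frac12\binom{n-2}k$.
Put
\[
\omega(Q)=\frac1D+\sum_{e\in H}\frac{1-d(e)/D}{|\mathcal N_e|}\sum_{P\in\mathcal N_e}\psi_{P,e}(Q).
\]
Each edge receives total weight $1$.
For a given $Q$, only $O_k(n^2)$ pairs $(P,e)$ contribute to the sum, each by $O_k(\eta n^{-k})$.
So $|\omega(Q)-1/D|\le1/D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nibble}]
Choose $1/C\ll\tau\ll\eps,1/k$, and put $T=\lceil\tau^{-1}\log(4/\eps)\rceil$ and $y_t=\exp(-\tau t)$.
Let $\omega$ be given by Lemma~\ref{lem:frac}.
We construct graphs $H=H_0\supseteq H_1\supseteq\dots\supseteq H_T$ which w.h.p.\ satisfy
\begin{equation}\label{eq:inv}
\Delta(H_t)\le(1+o(1))y_tn,\qquad\sum_{Q\supseteq e}\omega(Q)=(1+o(1))y_t^{b-1}\quad\text{for all }e\in H_t,
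\end{equation}
where the sum is over the $k$-cliques of $H_t$ and the error terms are uniform.
This holds for $t=0$.

Given $H_t$ satisfying~\eqref{eq:inv}, select each $k$-clique $Q$ of $H_t$ independently with probability $\tau\omega(Q)/y_t^{b-1}=O(n^{2-k})$.
Obtain $H_{t+1}$ by deleting the edges of all selected cliques.
As $T$ is constant and $C$ is large, the cliques selected in all rounds can be coupled inside $G^{(k)}(n,p)$.

The selection probabilities of the cliques containing an edge of $H_t$ sum to $(1+o(1))\tau$.
Those of the cliques containing two given edges sum to $O(1/n)$.
So any $j\le b$ given edges all survive with probability $(1+o(1))\exp(-\tau j)$.

For $e\in H_t$, let $W_e$ be the total weight of the cliques $Q\supseteq e$ of $H_t$ in which all edges other than $e$ survive.
Then $\EE W_e=(1+o(1))y_{t+1}^{b-1}$.
Changing the status of one clique changes $W_e$ by $O(1/n)$ if that clique meets $e$, and by $O(1/n^2)$ otherwise.
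The selection probabilities of these two kinds of cliques sum to $O(n)$ and $O(n^2)$, respectively.
By Lemma~\ref{lem:BD}, $|W_e-\EE W_e|\le n^{-1/4}$ with probability $1-\exp(-\Omega(\sqrt n))$.
Similarly, the degree of a vertex $v$ in $H_{t+1}$ depends only on the cliques containing $v$, and each changes it by at most $k-1$.
So it is within $n^{3/4}$ of its mean with probability $1-\exp(-\Omega(\sqrt n))$.
A union bound gives~\eqref{eq:inv} for $t+1$.

Let $\cP$ consist of the selected cliques that share no edge with another clique selected in the same round.
This is a packing.
For a vertex $v$ and a given round, let $Y_v$ count the ordered pairs $(Q,Q')$ of distinct selected cliques that share an edge and satisfy $v\in Q$.
Then $\EE Y_v\le b\tau^2n$, and all derivatives of $Y_v$ have expectation $O(1)$.
By Lemma~\ref{lem:KV}, w.h.p.\ $Y_v\le2b\tau^2n$ for all vertices and all rounds.
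In each round, at most $(k-1)Y_v$ edges at $v$ are deleted without being covered by $\cP$.
Therefore
\[
\Delta(H\setminus E(\cP))\le(1+o(1))y_Tn+2kb\tau^2Tn\le\eps n.\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

In contrast with the results of~\cite{HIWZ}, the degree condition in Theorem~\ref{thm:STS} cannot be weakened to a density condition.
If $G$ has linearly many disjoint pairs of codegree zero and $p=O(1/n)$, then w.h.p.\ one of them lies in no edge of $G\cup G^{(3)}(n,p)$.
We do expect the minimum degree condition alone to suffice for every block size.

\begin{conjecture}\label{conj}
The conclusion of Theorem~\ref{thm:general} holds for every $k$-graph $G$ with $\delta_2(G)\ge\alpha n^{k-2}$.
\end{conjecture}

Boosters of bounded size cannot give this.
Let $A$ contain half of the vertices, and let $G$ consist of the $k$-sets $K$ with $|K\cap A|$ even, so that $\delta_2(G)=(1/2-o(1))\binom{n-2}{k-2}$.
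Call the other $k$-sets odd.
Let $\cB$ be a booster for an odd set $Q$, and discard any member that occurs with both signs.
Counting the pairs at a vertex $v$, and separately those joining $v$ to $A$, shows that $v$ lies in an odd number of odd members of $\cB$ if and only if $v\in Q$.
So if there are $m$ odd members, they cover at most $k(m-1)/2$ vertices outside $Q$.
All of them have to be random edges.
For $p=O(n^{2-k})$, fixed $m$ and $k\ge4$, the expected number of such configurations is $O(n^{k(m-1)/2-(k-2)m})=O(n^{-k/2})$.
Thus the constant $1/2$ in Corollary~\ref{cor:half} is the limit of this approach, and Conjecture~\ref{conj} seems to require a global correction of parities.

It would also be interesting to determine how $C$ depends on $\alpha$ in Theorem~\ref{thm:STS}, and to prove analogous results for Latin squares and for Steiner systems that cover larger subsets.

\begin{thebibliography}{99}

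\bibitem{BTW}
J.~Balogh, A.~Treglown, and A.~Z. Wagner.
Tilings in randomly perturbed dense graphs.
\emph{Combin. Probab. Comput.}, 28:159--176, 2019.

\bibitem{BKLMO}
B.~Barber, D.~K\"uhn, A.~Lo, R.~Montgomery, and D.~Osthus.
Fractional clique decompositions of dense graphs and hypergraphs.
\emph{J. Combin. Theory Ser. B}, 127:148--186, 2017.

\bibitem{BFM}
T.~Bohman, A.~Frieze, and R.~Martin.
How many random edges make a dense graph Hamiltonian?
\emph{Random Structures Algorithms}, 22:33--42, 2003.

\bibitem{BMPP}
J.~B\"ottcher, R.~Montgomery, O.~Parczyk, and Y.~Person.
Embedding spanning bounded degree graphs in randomly perturbed graphs.
\emph{Mathematika}, 66:422--447, 2020.

\bibitem{CHKMM}
Y.~Chang, J.~Han, Y.~Kohayakawa, P.~Morris, and G.~O. Mota.
Factors in randomly perturbed hypergraphs.
\emph{Random Structures Algorithms}, 60:153--165, 2022.

\bibitem{CHMS}
Y.~Chang, J.~Han, P.~Morris, and L.~Sun.
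Clique-factors in randomly perturbed hypergraphs.
arXiv:2610.41340, 2026.

\bibitem{CLWY}
X.~Cheng, H.~Liu, L.~Wang, and Z.~Yan.
Triangle packings in randomly perturbed graphs.
arXiv:2604.25250, 2026.

\bibitem{DKP}
M.~Delcourt, T.~Kelly, and L.~Postle.
Thresholds for $(n,q,2)$-Steiner systems via refined absorption.
arXiv:2402.17858, 2024.

\bibitem{DP}
M.~Delcourt and L.~Postle.
Refined absorption: a new proof of the existence conjecture.
arXiv:2402.17855, 2024.

\bibitem{ES}
P.~Erd\H{o}s and M.~Simonovits.
Supersaturated graphs and hypergraphs.
\emph{Combinatorica}, 3:181--192, 1983.

\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park.
Thresholds versus fractional expectation-thresholds.
\emph{Ann. of Math. (2)}, 194:475--495, 2021.

\bibitem{HIWZ}
J.~Han, S.~Im, B.~Wang, and J.~Zhang.
Perturbation of dense graphs.
arXiv:2508.18042, 2025.

\bibitem{HZ}
J.~Han and Y.~Zhao.
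Hamiltonicity in randomly perturbed hypergraphs.
\emph{J. Combin. Theory Ser. B}, 144:14--31, 2020.

\bibitem{Haxell}
P.~E. Haxell.
A note on vertex list colouring.
\emph{Combin. Probab. Comput.}, 10:345--347, 2001.

\bibitem{JP}
V.~Jain and H.~T. Pham.
Optimal thresholds for Latin squares, Steiner triple systems, and edge colorings.
In \emph{Proceedings of the ACM--SIAM Symposium on Discrete Algorithms}, 2024.

\bibitem{KKKMO}
D.~Y. Kang, T.~Kelly, D.~K\"uhn, A.~Methuku, and D.~Osthus.
Thresholds for Latin squares and Steiner triple systems: bounds within a logarithmic factor.
\emph{Trans. Amer. Math. Soc.}, 376, 2023.

\bibitem{Keevash}
P.~Keevash.
The optimal edge-colouring threshold.
arXiv:2212.04397, 2022.

\bibitem{KV}
J.~H. Kim and V.~H. Vu.
Concentration of multivariate polynomials and its applications.
\emph{Combinatorica}, 20:417--434, 2000.

\bibitem{KKS}
M.~Krivelevich, M.~Kwan, and B.~Sudakov.
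Cycles and matchings in randomly perturbed digraphs and hypergraphs.
\emph{Combin. Probab. Comput.}, 25:909--927, 2016.

\bibitem{KSSS}
M.~Kwan, A.~Sah, M.~Sawhney, and M.~Simkin.
High-girth Steiner triple systems.
\emph{Ann. of Math. (2)}, 200, 2024.

\bibitem{Lee}
H.~Lee.
Towards a high-dimensional Dirac's theorem.
Preprint, 2023.

\bibitem{Rodl}
V.~R\"odl.
On a packing and covering problem.
\emph{European J. Combin.}, 6:69--78, 1985.

\bibitem{SSS}
A.~Sah, M.~Sawhney, and M.~Simkin.
Threshold for Steiner triple systems.
\emph{Geom. Funct. Anal.}, 33, 2023.

\bibitem{Warnke}
L.~Warnke.
On the method of typical bounded differences.
\emph{Combin. Probab. Comput.}, 25:269--299, 2016.

\bibitem{Wilson}
R.~M. Wilson.
An existence theory for pairwise balanced designs, III: proof of the existence conjectures.
\emph{J. Combin. Theory Ser. A}, 18:71--79, 1975.

\end{thebibliography}

\end{document}
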